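\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\lift}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Non-commutative determinant over an arbitrary algebra]{The complexity of the non-commutative determinant over an arbitrary algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The determinant can be computed with polynomially many ring operations over a commutative algebra, but not over a free algebra. We find all algebras over an infinite field for which it can be so computed, both by arithmetic circuits and by branching programs. The second classification answers a question of Chien and Sinclair. In particular, the determinant has circuits of polynomial size over the upper triangular matrices of order $2$, and needs circuits of exponential size over those of order $3$.
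\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Cayley's determinant.}
For a matrix $A=(a_{ij})_{n\times n}$ whose entries need not commute, put
$$\det A=\sum_{\sigma\in S_n}(-1)^{\inv\sigma}a_{\sigma_11}a_{\sigma_22}\cdots a_{\sigma_nn}.$$
When the entries do commute, this sum can be evaluated quickly and without divisions. (Circuits and branching programs are defined in Section \ref{alg}.)

\begin{thm}[Berkowitz \cite{berkowitz}, Mahajan--Vinay \cite{mv}]\label{classical}
Over every field, the determinant of a matrix of commuting variables is computed by a branching program of polynomial size.
\end{thm}

One way to give up commutativity is to impose relations on the entries according to their positions. For Cartier--Foata and right-quantum matrices much of linear algebra survives, including Sylvester's identity \cite{konvalinka,cfr}, and Pak and Soskin \cite{ps} extended Theorem \ref{classical} to them. When there are no relations at all, branching programs must have exponential size \cite{nisan}, and it was shown very recently that the same is true of circuits \cite{raz}.

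\medskip

The other way is to take an arbitrary matrix over a given algebra $\A$, as Cayley did with the quaternions. Chien and Sinclair \cite{cs} proved exponential lower bounds for branching programs over several algebras, and asked for which algebras the determinant needs large branching programs; see also \cite[\S1.1]{ps}.

\subsection{Main result.}
We answer this question, and also the corresponding question for circuits.

\medskip

Throughout, $\F$ is an infinite field and $\A$ is a non-zero associative $\F$-algebra with $1$, of any dimension. Let $L_\A(n)$ be the least size of a circuit with constants in $\F$ that outputs $\det A$ for every $n\times n$ matrix $A$ over $\A$. Define $B_\A(n)$ in the same way for branching programs. Let $\T_k$ be the algebra of upper triangular $k\times k$ matrices over $\F$. We say that $\A$ \emph{covers} $\T_k$ if every multilinear polynomial identity of $\A$ holds in $\T_k$. The \emph{commutator ideal} of $\A$ is the ideal generated by all $[x,y]=xy-yx$.

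\begin{thm}[circuits]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If $\A$ covers $\T_3$, then $L_\A(n)=2^{\Theta(n)}$.
\item[(b)] If the commutator ideal of $\A$ is not nilpotent, then
$$L_\A(n)\ge n^{\Omega(\sqrt{\log n/\log\log n})}.$$
\item[(c)] For every other algebra, $L_\A(n)$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{thm}

\begin{thm}[branching programs]\label{main2}
Theorem \ref{main} remains true if $L_\A$ is replaced by $B_\A$ and $\T_3$ by $\T_2$.
\end{thm}

\begin{exm}
Part (a) of Theorem \ref{main} applies to every algebra that contains $\T_3$, such as the full matrix algebras of order at least $3$. It also applies to every algebra without polynomial identities, such as a free algebra on two generators or the complex Weyl algebra. Part (b) applies to the quaternions, to $2\times2$ matrices, and to the infinite-dimensional Grassmann algebra in characteristic other than $2$.

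The identity $[x,y][z,w]=0$ holds in $\T_2$ and fails in $\T_3$. So over $\T_2$ the determinant has circuits of polynomial size, although its branching programs are exponential. If $\A=\F\oplus J$ for a nilpotent ideal $J$, then even the branching programs are polynomial.
\end{exm}

The lower bounds for circuits use OpenAI's Euclidean pricing theorem \cite{oai}, which we quote as Theorem \ref{price}. They assume no conjecture. Part (a) strengthens the bound of \cite{raz} from the free algebra to an algebra of dimension six. For algebras that satisfy (b) but not (a), we do not find the true order of growth. Section \ref{final} has a fuller comparison with earlier work.

\medskip

In Section \ref{prices} we derive from the pricing theorem the one inequality that we need. We apply it to algebras that cover $\T_3$ (Section \ref{tri}) and to algebras whose commutator ideal is not nilpotent (Section \ref{non}). The upper bounds are elementary. We show how to reorder the output of a commutative program at the cost of commutators (Section \ref{sort}), and then use one identity that fails in $\T_3$ to reach an order that a circuit can produce (Section \ref{nil}).

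\section{Algebraic framework}\label{alg}

\subsection{Words and identities.}
Let $\F\langle X\rangle$ be the span of all words in an alphabet $X$. An element of $\F\langle X\rangle$ is an \emph{identity} of $\A$ if it vanishes whenever the letters are replaced by elements of $\A$. We write $g\equiv g'$ if $g-g'$ is an identity of $\A$. The identities form an ideal that is closed under replacing letters by polynomials, constants included. As $\F$ is infinite, the multihomogeneous components of an identity are identities. A polynomial is \emph{multilinear} if each of its letters occurs exactly once in each of its words.

\medskip

If $c$ is a commutator, then $wc=cw+[w,c]$, and $[w,c]$ is again a commutator. Hence the $m$-th power of the commutator ideal of $\A$ is zero if and only if all products of $m$ commutators vanish.

\subsection{Circuits and paths.}
A \emph{circuit} starts from letters and elements of $\F$. Each step adds or multiplies two earlier results, and the order of the factors matters. Its \emph{size} is the number of steps.

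A \emph{branching program}, or simply a \emph{program}, is an acyclic directed multigraph with a source and a sink, in which each edge is labeled by a letter or a scalar. It computes the sum, over all paths from source to sink, of the product of the labels in the order traversed. Its \emph{size} is the number of edges.

Clearly $L_\A(n)=O(B_\A(n))$. Expanding the determinant column by column, and remembering the set of rows used so far, gives $B_\A(n)=O(n2^n)$.

\medskip

Suppose that we fix an edge $e$ and delete every edge that does not lie on a source--sink path through $e$. By acyclicity, the remaining source--sink paths are exactly those through $e$. We call this \emph{restricting} the program to the paths through $e$.

\subsection{Determinants.}
All our lower bounds use the same kind of matrix; compare \cite{gentry,hwy}. Let $Z_1,\dots,Z_p$ be disjoint three-element subsets of the set $\{1,\dots,n\}$ of \emph{positions}, and let $z_1,\dots,z_n$ be letters. For $J\subseteq\{1,\dots,p\}$, let $z_J$ be the word obtained from $z_1z_2\cdots z_n$ by deleting the letters whose positions lie in $\bigcup_{i\notin J}Z_i$. Put
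$$D=\sum_J z_J.$$

\begin{lemma}\label{cycles}
The polynomial $D$ is the determinant of an $n\times n$ matrix with entries in $\{0,1,z_1,\dots,z_n\}$.
\end{lemma}
\begin{proof}
If $j$ is in no triple, put $a_{jj}=z_j$. For a triple $\{i,j,k\}$, put $a_{ii}=a_{jj}=a_{kk}=1$ and $a_{ji}=z_i$, $a_{kj}=z_j$, $a_{ik}=z_k$. All other entries are $0$. A permutation that contributes to the determinant acts on each triple either trivially or as the given $3$-cycle, so it is even. If $J$ lists the triples that it moves, its term is $z_J$.
\end{proof}

Thus some circuit of size at most $L_\A(n)$ computes a polynomial $g\equiv D$, and so does some program of size at most $B_\A(n)$. The same holds after some of the $z_j$ are set to $1$. In particular, we can always discard unused positions.

\section{Prices of tensors}\label{prices}

A \emph{placed tensor} is a tensor over $\F$ with a point of $\R^h$ assigned to each of its indices. Several indices may share a point. A \emph{wire} of dimension $q$ is the $q\times q$ identity matrix, with its two indices at distinct points. For a finite set $Y\subset\R^h$, put
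$$\delta(Y)=\sqrt{2\pi}\;\mathbb E\max_{y\in Y}\langle g,y\rangle,$$
where $g$ is a standard Gaussian vector. We write $\log$ for the logarithm to base $2$.

The following theorem is due to OpenAI \cite{oai}. We use it in the form given by Raz \cite[Section 4, Theorem 2]{raz}.

\begin{thm}[Euclidean pricing]\label{price}
For every field and every $h\ge1$, there is a function $H$ on placed tensors, with values in $\R_{\ge0}\cup\{-\infty\}$, that has the following properties.
\begin{enumerate}
\item $H(T\otimes T')=H(T)+H(T')$.
\item $H$ does not increase if a linear map is applied to the tensor product of all the factors placed at one point. Factors of dimension one may be discarded.
\item A wire of dimension $q$ between $y$ and $y'$ has price $\|y-y'\|\log q$.
\item If $T_1,\dots,T_\ell$ have the same format and the same placement, with set of points $Y$, then
$$H(T_1+\dots+T_\ell)\le\max_iH(T_i)+\delta(Y)\log\ell.$$
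\end{enumerate}
\end{thm}

Let $\Gamma$ be a directed graph without loops, with vertex set $V$ and $W$ edges. For each vertex $v$ and each labeling $\beta$ of the edges at $v$ by $1,\dots,q$, take a commuting variable $x_{v,\beta}$. Put
$$P_{\Gamma,q}=\sum_\alpha\prod_{v\in V}x_{v,\alpha|v},$$
where $\alpha$ runs over all labelings of the edges of $\Gamma$, and $\alpha|v$ is the restriction of $\alpha$ to the edges at $v$.

For $S\subseteq V$, a polynomial is \emph{$S$-linear} if each of its monomials contains exactly one variable of each vertex of $S$, and nothing else. If $P$ is $V$-linear, let $\rk_SP$ be the least number of products of an $S$-linear and a $(V\setminus S)$-linear polynomial whose sum is $P$.

Attach to each edge $e$ one of the standard basis vectors of $\R^h$, call it $y_e$, and define
$$\varphi(S)=\sum_{e\text{ leaves }S}y_e-\sum_{e\text{ enters }S}y_e,\qquad \delta_h=\sqrt{4\pi\ln(2h)}.$$

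\begin{lemma}\label{key}
Let $P_{\Gamma,q}=P_1+\dots+P_\ell$ with $V$-linear $P_i$. Suppose that for each $i$ there is a set $S_i$ with $\rk_{S_i}P_i\le R$ and $\|\varphi(S_i)\|\ge f>0$. Then
$$\log R\ \ge\ \frac f2\log q-\frac{2W\delta_h}{f}\log\ell.$$
\end{lemma}
\begin{proof}
The network below is the one used in \cite{oai} and \cite[Section 5.3]{raz}.

The coefficients of a $V$-linear polynomial form a tensor with one index for each of the $2W$ ends of edges. Place the index of the tail of $e$ at $y_e$, and that of the head at $-y_e$. Then $P_{\Gamma,q}$ is a product of $W$ wires of length $2$, and its price is $2W\log q$. At most $2h$ unit vectors are occupied. The expected maximum of $2h$ standard Gaussian variables is at most $\sqrt{2\ln(2h)}$, so the factor $\delta(Y)$ in Theorem \ref{price}(4) is at most $\delta_h$.

Put $\varepsilon=f/(2W)$. Since $\|\varphi(S_i)\|\le W$, we have $0<\varepsilon\le1/2$. Fix $i$, and put $p=\varepsilon\,\varphi(S_i)/\|\varphi(S_i)\|$. Consider the product of the following wires:
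\begin{itemize}
\item a wire of dimension $R$ from $p$ to $0$;
\item for each index that belongs to a vertex of $S_i$, a wire of dimension $q$ from $p$ to the point of that index;
\item for each other index, a wire of dimension $q$ from $0$ to its point.
\end{itemize}
Write $P_i=\sum_{r\le R}g_rh_r$, with $g_r$ $S_i$-linear and $h_r$ $(V\setminus S_i)$-linear. At $p$, apply the linear form that sends the basis vector $(r,\text{labels})$ to the corresponding coefficient of $g_r$. At $0$, do the same with $h_r$. The result is $P_i$.

For a unit vector $y$ we have
$$\|y-p\|\le\tfrac12\left(1+\|y-p\|^2\right)=1-\langle y,p\rangle+\varepsilon^2/2,$$
and the points of the indices that belong to $S_i$ add up to $\varphi(S_i)$. So parts (1)--(3) of Theorem \ref{price} give
$$H(P_i)\le\varepsilon\log R+(2W-\varepsilon f+W\varepsilon^2)\log q=\varepsilon\log R+\left(2W-\frac{\varepsilon f}2\right)\log q.$$
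Part (4) now gives $0\le\varepsilon\log R-\frac{\varepsilon f}{2}\log q+\delta_h\log\ell$. Divide by $\varepsilon$.
\end{proof}

\section{Triangular case}\label{tri}

Suppose that $\A$ covers $\T_k$ and that $g\equiv D$. Let $g^\flat$ be the part of $g$ formed by the words without a repeated letter. Then $g^\flat-D$ is a sum of multilinear identities of $\A$. Therefore
\begin{equation}\label{flat}
g^\flat=D\quad\text{on upper triangular $k\times k$ matrices over any commutative $\F$-algebra.}
\end{equation}
We write $E_{ij}$ for the matrix units. We begin with programs, where the argument is a version of those in \cite{nisan,cs}.

\begin{prop}\label{t2}
If $\A$ covers $\T_2$, then $B_\A(n)\ge2^{\lfloor(n-1)/3\rfloor}$.
\end{prop}
\begin{proof}
Take $d=\lfloor(n-1)/3\rfloor$ triples and one further position $u$. Let each triple have one position before $u$ and one after $u$, and set its third letter to $1$. For the first two letters of the $i$-th triple substitute $x_iE_{11}$ and $y_iE_{22}$, where $x_i,y_i$ are commuting variables. Substitute $E_{12}$ for $z_u$. The $(1,2)$ entry of $D$ becomes $\prod_i(1+x_iy_i)$.

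Let $g\equiv D$ be computed by a program. A path contributes to the $(1,2)$ entry of $g$ only if it uses exactly one edge labeled $z_u$, with no $y_i$ before it and no $x_i$ after it. So this entry is $\sum_ep_e(x)q_e(y)$, summed over the edges labeled $z_u$. By \eqref{flat}, its squarefree part is $\prod_i(1+x_iy_i)$. As a matrix indexed by monomials in $x$ and monomials in $y$, this polynomial has rank $2^d$. Hence there are at least $2^d$ such edges.
\end{proof}

For circuits we need three groups $x^1,x^2,x^3$ of commuting variables.

\begin{lemma}\label{shape}
Let $g$ be computed by a circuit of size $s$. Substitute for each letter $E_{12}$, $E_{23}$, or $xE_{kk}$ with $x$ a variable of the group $x^k$. Then the $(1,3)$ entry of $g$ has the form
$$\sum_{r=1}^sF_r(x^1,x^2)\,F'_r(x^2,x^3)\,F''_r(x^3,x^1).$$
\end{lemma}
\begin{proof}
By induction on the steps, every intermediate result $b$ satisfies $b_{kk}\in\F[x^k]$, $b_{12}\in\F[x^1,x^2]$ and $b_{23}\in\F[x^2,x^3]$. The inputs have $(1,3)$ entry $0$, and
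$$(bb')_{13}=b_{11}b'_{13}+b_{13}b'_{33}+b_{12}b'_{23}.$$
So all $(1,3)$ entries lie in the $\F[x^1,x^3]$-module generated by the products $b_{12}b'_{23}$, one for each multiplication in the circuit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\Gamma$ consist of $d$ disjoint directed triangles. Its vertices are $(i,k)$, for $1\le i\le d$ and $k\in\{1,2,3\}$, and we read $k$ modulo $3$. Let $x^k$ be the group of all variables of the vertices $(i,k)$, and call $k$ the \emph{type} of these vertices.

Take three intervals of $dq^3$ positions each, separated by two single positions $u$ and $v$. For each $i$ and each of the $q^3$ labelings $\alpha$ of the $i$-th triangle, form a triple with one position in each interval. For the letter of this triple in the $k$-th interval, substitute $x_{(i,k),\alpha|(i,k)}E_{kk}$. Substitute $E_{12}$ for $z_u$ and $E_{23}$ for $z_v$. The $(1,3)$ entry of $D$ becomes
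$$\prod_{i,\alpha}\Big(1+\prod_{k=1}^3x_{(i,k),\alpha|(i,k)}\Big),$$
and the $V$-linear part of this polynomial is $P_{\Gamma,q}$.

Let $g\equiv D$ be computed by a circuit of size $s$. A word with a repeated letter contributes nothing to the $V$-linear part of $g_{13}$. So by \eqref{flat} this part is also $P_{\Gamma,q}$. Now use Lemma \ref{shape}. To obtain a $V$-linear monomial from $F_rF_r'F_r''$, we must choose for each vertex which of two factors supplies its variable. Grouping the terms by these choices, we get
$$P_{\Gamma,q}=P_1+\dots+P_\ell,\qquad\ell=2^{3d}.$$
In the $j$-th choice, one of the three factors receives a set $S_j$ of at least $d$ vertices, and $\rk_{S_j}P_j\le s$. Only two types occur in $S_j$, say $a$ vertices of type $k$ and $b$ vertices of type $k+1$.

Attach the basis vector $e_k$ of $\R^3$ to each edge from $(i,k)$ to $(i,k+1)$. Then
$$\varphi(S_j)=-a\,e_{k-1}+(a-b)\,e_k+b\,e_{k+1},$$
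so $\|\varphi(S_j)\|\ge\max(a,b)\ge d/2$. Apply Lemma \ref{key} with $W=3d$, $f=d/2$ and $\delta_3<5$. It gives
$$\log s\ge\frac d4\log q-180\,d.$$
Fix $q=2^{724}$. Then $s\ge2^d$, and we may take $d=\lfloor(n-2)/(3q^3)\rfloor$. The matching upper bound was noted in Section \ref{alg}.
\end{proof}

\section{Non-nilpotent case}\label{non}

Here we use commutators to make two distant choices agree. The mechanism is the following.

\begin{exm}\label{gadget}
Write down the sequence $\xi,\eta,-\xi$ once for each label $1,\dots,q$, in this order. Pick one $\pm\xi$ with label $a$ and the $\eta$ with label $b$, and multiply them in the order in which they are written. Summing over the two choices of $\pm\xi$ gives $\xi\eta-\xi\eta=0$ if $a<b$, and $\eta\xi-\eta\xi=0$ if $a>b$. If $a=b$, it gives $[\xi,\eta]$.
\end{exm}

There is a constant $\gamma>0$ such that, for all large even $d$, some cubic graph $\Gamma$ on $d$ vertices has at least $\gamma d$ edges between $S$ and its complement whenever $d/3\le|S|\le2d/3$; see \cite{bollobas}. Orient the edges of $\Gamma$ arbitrarily, and number them $1,\dots,W$, where $W=3d/2$.

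\begin{lemma}\label{embed}
Suppose that some product of $W$ commutators in $\A$ is non-zero, and that $n\ge24dq^3$. Then $P_{\Gamma,q}$ is the $V$-linear part of a polynomial in commuting variables that has a circuit of size $2^{O(d\log d)}L_\A(n)$.
\end{lemma}
\begin{proof}
An \emph{option} at a vertex $v$ is a labeling $\beta$ of its three edges, together with a sign for each edge that leaves $v$. To each option we assign a triple of positions, one for each edge at $v$. This takes at most $24dq^3$ positions. Order them first by the number of the edge, and then by its label. For a fixed edge and label, put the tail positions with sign $+$ first, the head positions next, and the tail positions with sign $-$ last.

Take letters $\xi_e,\eta_e$ for $1\le e\le W$. For a tail position of $e$ substitute $\pm\xi_e$, according to its sign. For a head position substitute $\eta_e$. Finally, multiply one of the three substituted elements of each option by the commuting variable $x_{v,\beta}$.

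A $V$-linear term of $D$ uses exactly one option at each vertex. Fix the labelings in these options and sum over the signs. The sum factors over the edges. By Example \ref{gadget}, the edge $e$ contributes $[\xi_e,\eta_e]$ if its two ends carry the same label, and $0$ otherwise. So the $V$-linear part of $D$ is
\begin{equation}\label{prod}
P_{\Gamma,q}\cdot[\xi_1,\eta_1]\cdots[\xi_W,\eta_W].
\end{equation}

Let $g\equiv D$ be computed by a circuit of size at most $L_\A(n)$, and make the same substitution in $g$. In $g-D$, the coefficient of each monomial in the $x_{v,\beta}$ is an identity of $\A$, since $\F$ is infinite. So is the component of this coefficient that is multilinear in all $2W$ letters.

Choose values in $\A$ for the letters so that the product of commutators in \eqref{prod} is non-zero, and choose a linear form $\A\to\F$ that sends this product to $1$. Take the multilinear component of $g$, insert these values, and apply the form. The result is a polynomial in the $x_{v,\beta}$ whose $V$-linear part is $P_{\Gamma,q}$.

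To compute this polynomial, run the circuit in the algebra $\F[x]\otimes\F\langle\xi,\eta\rangle$ modulo the words with a repeated letter. There are $K\le3\cdot(3d)!$ words left. We store their coefficients, so that each step of the circuit costs $O(K^2)$ commutative steps. The output is a fixed linear combination of the last coefficients.
\end{proof}

What remains is a lower bound for $P_{\Gamma,q}$ in commuting variables. Bounds of this kind are the content of the recent separations of $\mathsf{VP}$ from $\mathsf{VNP}$ (see \cite{oai} and \cite[Section 1]{raz}), and we claim no novelty for this step.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $d$ be an even integer within $2$ of $\log n/\log\log n$, and let $q=\lfloor(n/24d)^{1/3}\rfloor$. Since the commutator ideal is not nilpotent, Lemma \ref{embed} applies.

Split each intermediate result of the commutative circuit into its homogeneous components of degree at most $d$. This gives a homogeneous circuit with $R=2^{O(d\log d)}L_\A(n)$ steps. In it, every result of degree greater than $2d/3$ lies in the ideal generated by the results of degree in $[d/3,2d/3]$. This follows by induction on the steps, because one factor of such a product has degree greater than $d/3$. So the component of degree $d$ of the output is a sum of at most $R$ products of two homogeneous polynomials, the first of degree in $[d/3,2d/3]$.

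Taking $V$-linear parts, we get $P_{\Gamma,q}=\sum_SP_S$, where $S$ runs over the sets with $d/3\le|S|\le2d/3$, and $\rk_SP_S\le R$. Attach distinct basis vectors of $\R^W$ to the edges. Then $\|\varphi(S)\|^2$ is the number of edges between $S$ and its complement, which is at least $\gamma d$. Lemma \ref{key} with $f=\sqrt{\gamma d}$ and $\ell\le2^d$ gives
$$\log R\ge\frac{\sqrt{\gamma d}}2\left(\log q-\frac{6\,\delta_W\,d}{\gamma}\right).$$
Here $\log q\sim\frac13\log n$, while $\delta_Wd=O(d\sqrt{\log d})=o(\log n)$ and $d\log d=O(\log n)$. Hence $\log L_\A(n)=\Omega(\sqrt d\,\log n)$.
\end{proof}

\section{Sorting with commutators}\label{sort}

We turn to the upper bounds. Fix a totally ordered alphabet $X$. Let $X^{(0)},\dots,X^{(j)}$ be disjoint copies of $X$, which we call \emph{blocks}. We regard their elements as commuting variables, and write $x^{(t)}$ for the copy of $x$ in block $t$.

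An \emph{arrangement of level $j$} consists of:
\begin{itemize}
\item commutators $c_1,\dots,c_j$, each of the form $[x,x']$ with $x,x'\in X$;
\item a program with labels in $\F\cup X^{(0)}\cup\dots\cup X^{(j)}$;
\item for each $t$, a total order on the edges whose labels lie in block $t$.
\end{itemize}
Its \emph{size} is the size of the program, and its \emph{shadow} is the commutative polynomial that the program computes. For a source--sink path, let $\lambda$ be the product of its scalar labels. Let $w_t$ be the word in $X$ spelled by its edges in block $t$, read in the chosen order. The \emph{value} of the arrangement is
$$\sum_{\text{paths}}\lambda\;w_0\,c_1\,w_1\cdots c_j\,w_j\ \in\ \F\langle X\rangle.$$

If all the orders are compatible with the order of $X$, then every $w_t$ is a sorted word. In this case the value depends only on $c_1,\dots,c_j$ and on the shadow $P$, and it is linear in $P$. We denote it by $\lift P$, leaving the commutators out of the notation.

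\begin{exm}\label{detlift}
Order the letters $a_{ik}$ column by column, and take $j=0$. If $P$ is the commutative determinant, then $\lift P$ is Cayley's determinant. So by Theorem \ref{classical}, Cayley's determinant is the value of an arrangement of level $0$ and of polynomial size.
\end{exm}

\begin{lemma}\label{reorder}
The value of an arrangement of level $j$ and size $N$ with shadow $P$ equals $\lift P$ plus the sum of the values of at most $N^2$ arrangements of level $j+1$ and size at most $N$.
\end{lemma}
\begin{proof}
We can make all the orders compatible with that of $X$ by at most $N^2$ switches of consecutive edges. Consider a switch of edges $e,e'$ in block $t$, with letters $x,x'$. It affects only the paths through both edges. For such a path, $w_t=w'xx'w''$, and the old word minus the new one is $w'[x,x']w''$.

Restrict the program to the paths through $e$ and $e'$, and relabel these two edges by $1$. Split the rest of block $t$ into the edges that precede them in the order and the edges that follow them, and insert the commutator $[x,x']$ between the two new blocks. This is an arrangement of level $j+1$ whose value is the old value minus the new one.
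\end{proof}

\begin{rmk}\label{pattern}
Take an arrangement of level $j$ and size $N$. Fix a product in which each of the symbols $w_0,\dots,w_j$ occurs once, in any order, along with one scalar, $b$ fixed letters and $j'$ fixed commutators of letters. The sum of $\lambda$ times this product, over all paths, is the value of an arrangement of level $j'$ and size at most $N+b+1$. Indeed, append a chain of edges for the scalar and the fixed letters. The $j'$ commutators cut the product into $j'+1$ pieces. Assign each edge to the piece in which its letter appears, and order the edges as in the product.
\end{rmk}

\section{Nilpotent case}\label{nil}

In this section, the $m$-th power of the commutator ideal of $\A$ is zero, and $\A$ does not cover $\T_3$.

The value of an arrangement inserts letters in $j+1$ places of a word. A circuit can easily insert them in two places, by multiplying on the left and on the right. We will show that an identity which fails in $\T_3$ makes a third place unnecessary, up to terms of higher level.

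\medskip

Let $Y$ be an infinite alphabet, and let $u,v$ be two more letters. Let $\M$ be the span of the words in $Y\cup\{u,v\}$ that contain each of $u$ and $v$ exactly once. Let $\mathcal P=\F[Y^{(0)},Y^{(1)},Y^{(2)}]$. Define a linear map $\rho\colon\M\to\mathcal P\oplus\mathcal P$ by
$$w_0uw_1vw_2\mapsto\big(w_0^{(0)}w_1^{(1)}w_2^{(2)},\,0\big),\qquad w_0vw_1uw_2\mapsto\big(0,\,w_0^{(0)}w_1^{(1)}w_2^{(2)}\big).$$
Its kernel is spanned by the elements $w[y,y']w'$ of $\M$, where $w,w'$ are words and $y,y'\in Y$. For distinct letters $x_i,y_i,z_i\in Y$, put
$$\kappa_M=\prod_{i=1}^M\big(x_i^{(0)}-x_i^{(1)}\big)\big(y_i^{(1)}-y_i^{(2)}\big)\big(z_i^{(0)}-z_i^{(2)}\big).$$

\begin{lemma}\label{identity}
For some $M\ge1$, the algebra $\A$ has an identity $g\in\M$ with $\rho(g)=(\kappa_M,0)$.
\end{lemma}
\begin{proof}
Take a multilinear identity $f$ of $\A$ that fails in $\T_3$. It is non-zero on some choice of matrix units. After multiplying $f$ by a new letter on each side, we may assume that this value is a multiple of $E_{13}$. The off-diagonal units in the substitution are then either $E_{12}$ and $E_{23}$, once each, or a single $E_{13}$. In the second case, replace the corresponding letter by a product of two new letters.

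So we have a multilinear identity $f(u,v,t_1,\dots,t_r)$ that is non-zero for $u=E_{12}$, $v=E_{23}$ and suitable diagonal units $t_i$. That value is $E_{13}$ times a coefficient of the first component $\psi$ of $\rho(f)$. Hence $\psi\ne0$. Every monomial of $\psi$ contains exactly one copy of each $t_i$.

Let $\mathcal I$ be the set of all $\theta\in\mathcal P$ such that $(\theta,0)$ is the image of an identity. This is an ideal. Indeed, multiplication by $y^{(0)}$, $y^{(1)}$ and $y^{(2)}$ is achieved by multiplying the identity on the left by $y$, by replacing $u$ with $uy$, and by multiplying on the right by $y$. The ideal $\mathcal I$ is also closed under replacing a letter of $Y$ by a word, possibly empty, in all three blocks at once.

Take a new letter $y$. The identity $yf-f|_{v\to yv}$ has image $\big((y^{(0)}-y^{(1)})\psi,\,0\big)$. Therefore $(y^{(0)}-y^{(1)})\psi\in\mathcal I$.

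Next we remove the letters $t_i$ one at a time. Suppose that
$$\theta=t^{(0)}\theta_0+t^{(1)}\theta_1+t^{(2)}\theta_2\in\mathcal I,$$
where the $\theta_c$ do not involve $t$. Write $\theta[w]$ for the result of replacing $t$ by a word $w$. For new letters $y,z$ and $\{a,b,c\}=\{0,1,2\}$, the ideal $\mathcal I$ contains
$$\theta[yz]-z^{(b)}\theta[y]-y^{(a)}\theta[z]+y^{(a)}z^{(b)}\theta[1]=\big(y^{(c)}-y^{(a)}\big)\big(z^{(c)}-z^{(b)}\big)\theta_c.$$
We choose $c$ with $\theta_c\ne0$. After $r$ such steps, $\mathcal I$ contains a product of $2r+1$ differences $y^{(a)}-y^{(b)}$ with $a\ne b$, in distinct letters. Multiplying by further differences and renaming the letters gives $\kappa_{2r+1}\in\mathcal I$.
\end{proof}

Fix this $M$, and fix a level $j$ with commutators $c_1,\dots,c_j$. From now on, implied constants and polynomials may depend on $\A$ and $j$, but not on $X$. A \emph{remainder} is a sum of polynomially many (in $N$) values of arrangements of level $j+1$ and size $N+O(1)$.

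A \emph{full product} is a polynomial obtained from $\kappa_M$ by replacing its letters with arbitrary letters of $X$, and the blocks $0,1,2$ with any three blocks $r<s<t$.

\begin{lemma}\label{kill}
If $\kappa$ is a full product and $Q$ has a program of size $N$, then $\lift{\kappa Q}$ is congruent to a remainder.
\end{lemma}
\begin{proof}
Let $h$ be a combination of words $w_0uw_1vw_2$, in the letters of $\kappa_M$, with $\rho(h)=(\kappa_M,0)$. The identity of Lemma \ref{identity} is $h+h'$ with $h'\in\ker\rho$. Set the letters of $Y$ that do not occur in $\kappa_M$ to $0$, and replace the others by the letters of $X$ that occur in $\kappa$.

Choose any orders on the edges of the program for $Q$. For each path, factor $w_0c_1w_1\cdots c_jw_j$ as $G\,U\,U'\,G'$, where
$$G=w_0c_1\cdots c_rw_r,\quad U=c_{r+1}\cdots c_sw_s,\quad U'=c_{s+1}\cdots c_t,\quad G'=w_tc_{t+1}\cdots w_j.$$
Substituting $U,U'$ for $u,v$, we get
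$$\sum_{\text{paths}}\lambda\;G\cdot(h+h')(U,U')\cdot G'\equiv0.$$

By Remark \ref{pattern}, each term of $h$ contributes the value of an arrangement of level $j$ with commutators $c_1,\dots,c_j$. The shadows of these arrangements add up to $\kappa Q$. So by Lemma \ref{reorder}, the contribution of $h$ is $\lift{\kappa Q}$ plus a remainder.

Each term of $h'$ contains $u$ and $v$ once, and also a commutator of two letters. By Remark \ref{pattern}, it contributes the value of an arrangement of level $j+1$. Hence the contribution of $h'$ is a remainder.
\end{proof}

\begin{lemma}\label{two}
If $Q$ has a program of size $N$ that uses at most two blocks, and $\mu$ is a monomial of bounded degree, then $\lift{\mu Q}$ is the sum of a remainder and a polynomial with a circuit of size $O(N)$.
\end{lemma}
\begin{proof}
For $j=0$, read the edges along the paths and use Lemma \ref{reorder}. For $j\ge1$, let the two blocks be $r<s$, and write $\mu=\mu_0^{(0)}\cdots\mu_j^{(j)}$ with words $\mu_t$. Order the edges of block $s$ so that they increase along every path, and those of block $r$ so that they decrease along every path. Put $G=c_{r+1}\mu_{r+1}\cdots\mu_{s-1}c_s$. By Remark \ref{pattern},
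$$\mu_0c_1\cdots c_r\mu_r\,\Big(\sum_{\text{paths}}\lambda\;w_r\,G\,w_s\Big)\,\mu_sc_{s+1}\cdots c_j\mu_j$$
is the value of an arrangement with shadow $\mu Q$.

The middle sum is computed by passing through the program once. Start with $G$ at the source. Multiply on the left along an edge of block $r$, on the right along an edge of block $s$, and by the scalar along any other edge. Add the results that arrive at each vertex. This takes $O(N)$ steps, and Lemma \ref{reorder} finishes the proof.
\end{proof}

The next lemma concerns only commuting variables.

\begin{lemma}\label{split}
Let $P$ have a program of size $N$ in the blocks $0,\dots,j$. Then $P$ is a sum of at most $(N+1)^{3Mj}$ terms $\Delta Q$. In each term, $\Delta$ is a product of at most $3Mj$ differences $x^{(a)}-x^{(b)}$, and $Q$ has a program of size at most $N$. Moreover, either this program uses at most two blocks, or the factors of $\Delta$ include those of a full product.
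\end{lemma}
\begin{proof}
Take two blocks $a<b$, and move the edges of block $a$ to block $b$ one at a time. This gives
\begin{equation}\label{tele}
P=P|_{X^{(a)}\to X^{(b)}}+\sum_e\big(x_e^{(a)}-x_e^{(b)}\big)P_e.
\end{equation}
Here $e$ runs over the edges of block $a$, and $x_e$ is the letter of $e$. The program for $P_e$ is the one that we have at the moment when $e$ is moved, restricted to the paths through $e$, with $e$ relabeled by $1$. The first term of \eqref{tele} no longer uses block $a$, and each of the other terms has gained a difference.

Initially, call all blocks \emph{active}. While there are at least three active blocks, choose three of them, $r<s<t$. Apply \eqref{tele} repeatedly, $M$ times for each of the pairs $(r,s)$, $(s,t)$ and $(r,t)$, each time to all the polynomials $P_e$ from the previous step. A term that gains a difference in all $3M$ steps contains a full product, and we stop expanding it. Every other term has lost an active block, and we start again with that term.

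There are at most $j$ rounds, each of at most $3M$ steps, and each step multiplies the number of terms by at most $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We claim that for each $j\le m$ there is a polynomial $p_j$ with the following property: the value of any arrangement of level $j$ and size $N$ is congruent to a polynomial with a circuit of size at most $p_j(N)$. We use descending induction on $j$. For $j=m$, the value is congruent to $0$.

Let $j<m$, and let $P$ be the shadow. By Lemma \ref{reorder}, the value is $\lift P$ plus a remainder. By Lemma \ref{split} and linearity, $\lift P$ is a sum of polynomially many terms $\lift{\Delta Q}$.

If $\Delta$ contains a full product, absorb its other factors into $Q$, which adds $O(1)$ edges, and apply Lemma \ref{kill}. Otherwise, expand $\Delta$ into a bounded number of signed monomials and apply Lemma \ref{two}.

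Altogether, the value is congruent to a remainder plus a polynomial with a circuit of polynomial size. The induction hypothesis applies to every term of the remainder, and this proves the claim. The case $j=0$, together with Example \ref{detlift}, proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a) is Proposition \ref{t2}, together with the bound $B_\A(n)=O(n2^n)$. Part (b) follows from Theorem \ref{main}(b), since $L_\A(n)=O(B_\A(n))$. For part (c), suppose that the commutator ideal is nilpotent and that $\A$ does not cover $\T_2$. We repeat the argument of this section with one block fewer.

In Lemma \ref{identity}, use only the letter $u$, the map $w_0uw_1\mapsto w_0^{(0)}w_1^{(1)}$, and $\kappa_M=\prod_{i=1}^M(x_i^{(0)}-x_i^{(1)})$. As before, there is a multilinear identity that is non-zero for $u=E_{12}$ and diagonal units $t_i$, so its image is non-zero. The images of identities form an ideal, and a letter $t$ is removed by
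$$\theta[y]-y^{(a)}\theta[1]=\big(y^{(c)}-y^{(a)}\big)\theta_c,\qquad\{a,c\}=\{0,1\}.$$

A full product now involves two blocks $r<s$. In Lemma \ref{kill}, factor the product of a path as $GUG'$ with $U=c_{r+1}\cdots c_s$. In Lemma \ref{split}, use $M$ steps for the pair $(r,s)$ in each round, and continue until one active block is left.

In Lemma \ref{two}, the program for $Q$ then uses a single block, whose edges we read along the paths. The resulting value is the output of this program, multiplied on both sides by fixed products of boundedly many letters and commutators. It has a program of size $N+O(1)$. Programs are added by placing them in parallel, so the induction gives programs of polynomial size.
\end{proof}

\section{Final remarks}\label{final}

\subsection{}
Nisan \cite{nisan} proved the exponential bound for programs over the free algebra. Chien and Sinclair \cite{cs} introduced polynomial identities into the problem, and extended his bound to matrix algebras, quaternions and other algebras.

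For circuits over the free algebra, Arvind and Srinivasan \cite{as} showed that the determinant is as hard as the permanent. The exponential bound was obtained from the pricing theorem by Raz \cite{raz}, who also reports independent earlier work of Liu and of Sra. His proof uses the fact that a step of the circuit occupies an interval of each word. Modulo the identities of $\T_3$, the letters in each of the three groups of Section \ref{tri} commute, and a step may use any subset of a group. Lemma \ref{shape} takes the place of the interval structure.

\medskip

A different model fixes a finite-dimensional algebra and gives the algorithm access to the coordinates of the entries. Chien, Harsha, Sinclair and Srinivasan \cite{chss} and Bl\"aser \cite{blaser} showed that the determinant is then easy if $\A/\operatorname{rad}\A$ is commutative, and hard for a counting class otherwise; see also \cite{gentry}. In that model the determinant over $\T_3$ takes polynomial time. Theorem \ref{main}(a) shows that no such algorithm can be expressed by the ring operations of $\T_3$. Their algorithm, like ours, expands the determinant according to the boundedly many places where non-commutativity enters. Lemmas \ref{identity}--\ref{split} are what allows this to be done without coordinates.

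\subsection{}
The non-commutative Sylvester identities of \cite{konvalinka} express $\det(I-A)$ through smaller determinants and inverses of power series. Our circuit lower bounds also apply to such computations, with the loss of a factor $O(n^2)$.

Indeed, suppose that a circuit may invert any series with non-zero constant term, and that its output is congruent to $\det(I-A)$ in each degree. The homogeneous components of degree at most $n$ of a sum, product or inverse are obtained from those of the operands in $O(n^2)$ steps, and the component of degree $n$ of $\det(I-A)$ is $(-1)^n\det A$. So for the algebras in parts (a) and (b) of Theorem \ref{main}, no elimination scheme of polynomial length, of this kind, is valid for all matrices.

\subsection{}
In characteristic $0$, our conditions can be stated in terms of the codimension sequence of $\A$ and its exponential growth rate $\exp\A$. In this case $\A$ covers $\T_k$ exactly when $\T_k$ lies in the variety generated by $\A$. We recall three theorems from \cite{gz}; the first two are due to Kemer and the third to Giambruno and Zaicev.
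\begin{itemize}
\item A variety omits the Grassmann algebra if and only if it satisfies a standard identity, and it is then generated by a finite-dimensional algebra over an extension field.
\item The codimensions of a variety are polynomially bounded if and only if it omits both $\T_2$ and the Grassmann algebra.
\item The exponent of a variety exceeds $2$ if and only if it contains $\T_3$, the $2\times2$ matrices, or one of three particular algebras that contain the Grassmann algebra.
\end{itemize}
By the first theorem, the commutator ideal is nilpotent exactly when the variety omits both the Grassmann algebra and the $2\times2$ matrices. It follows that $B_\A(n)$ is polynomially bounded if and only if the codimensions of $\A$ are. Likewise, $L_\A(n)$ is polynomially bounded if and only if $\A$ satisfies a standard identity and $\exp\A\le2$.

\subsection{}
We do not know whether $L_\A(n)$ is exponential for the quaternions, for $2\times2$ matrices, or for the Grassmann algebra. Our proof for these algebras passes through commutative circuits, for which no exponential lower bound is known \cite[Section 1]{raz}. We have made no attempt to optimize the constant in the exponent of Theorem \ref{main}(a), which is very small. Finally, the lower bounds use the homogeneous components of identities, so they do not cover algebras over finite fields.

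\end{document}
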